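\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Capa}{\widehat{\mathcal{C}}}
\newcommand{\Clin}{\widehat{\mathcal{C}}_{\rm lin}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Secure Network Function Computation for Linear Functions: The Capacity up to a Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sink node must compute the sum over a finite field of the messages of $s$ source nodes in a directed acyclic network, and no $r$ edges may reveal anything about these messages. Guang, Bai and Yeung introduced this model and bounded its secure computing capacity from above and below, but either bound can miss the capacity by an unbounded factor. We determine the capacity within a factor $(1+\sqrt{\log_2 s})^2$ for every network, every field and every security level. We define a graph-theoretic quantity $\kappa$, the multi-cut bound, and prove that no code, linear or not, has rate above $\kappa$. We then prove that random linear codes achieve $\kappa/(1+\sqrt{\log_2 s})^2$. The main step rounds a cut whose values are subspaces to a family of ordinary cuts, by means of an entropy filtration. It follows that nonlinear coding, or a change of the field, gains at most a logarithmic factor. We also obtain the exact range of security levels with positive capacity. Finally, we show that the logarithm is nearly optimal for this bound. Over every field there are networks on which all codes fall short of $\kappa$ by a factor $\Omega(\log s/\log\log s)$, and in characteristic two there are networks on which all linear codes fall short by a factor $\frac12\log_2 s$.
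\end{abstract}

\section{Introduction}

Two basic problems of network coding are settled by a minimum cut. If one source transmits to one sink and any $r$ edges may be wiretapped, the capacity is the minimum cut capacity minus $r$, or zero if this is negative~\cite{CY}. If $s$ sources deliver their sum to one sink and nothing is wiretapped, the capacity is $C_{\min}$, the smallest minimum cut capacity between a source and the sink~\cite{KEHM,AFKZ,RD}. Guang, Bai and Yeung~\cite{GBY} combined the two problems and asked for the \emph{secure computing capacity} $\Capa$, the largest rate at which the sum can be computed when any $r$ edges must be independent of all the source messages. They proved that
\begin{align}\label{eq:GBY}
C_{\min}-r\ \le\ \Capa\ \le\ \min_{(W,C)}\big(|C|-|W|\big).
\end{align}
Here $C$ ranges over the edge sets that separate the sink from at least one source. The set $W\subseteq C$ has at most $r$ edges, and it can be reached only from sources that $C$ separates from the sink.

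The combined problem is harder than its parts, because the key of one source can protect the message of another and can be cancelled inside the network. Neither side of~\eqref{eq:GBY} measures this effect. We will see that the upper bound can be arbitrarily large when the capacity is zero, and that the lower bound can be vacuous when the capacity is arbitrarily large. This paper shows that cuts nevertheless determine the capacity of every network up to a factor of about $\log_2 s$.

\subsection{Related Works}

Bai, Guang and Yeung~\cite{BGY} studied the variant in which only the sum is protected, and generalized the code construction of~\cite{GBY}. Xu, Chen and Ge~\cite{XCG} treated vector-linear target and security functions, and one of their upper bounds is tighter than~\eqref{eq:GBY} on an example. Zhou and Fu~\cite{ZF} extended the upper bound in~\eqref{eq:GBY} to arbitrary target and security functions. To our knowledge, no upper and lower bounds were previously known to be within a factor that depends on $s$ alone. For a single message, bounds on secure network coding with keys generated at several nodes appear in~\cite{CHK,HHLK14}. That problem is at least as hard as multiple unicast~\cite{HHLK13}.

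Our proofs use ideas from several areas. The converse adapts the fact that public discussion does not increase the dependence between two parties~\cite{Maurer,AC}, and its form resembles the partition bound for secret key agreement~\cite{CN}. The codes are random linear network codes~\cite{Ho}. We analyze them on the reversed network, as in~\cite{KEHM}, and sort their failures by type, much as one does for general representations of quivers~\cite{Schofield}.

Logarithmic gaps between cuts and packings are familiar from multicommodity flows~\cite{LR}, disjoint bases of polymatroids~\cite{CCV}, and hedgegraphs~\cite{CCWZ}. The closest relative of our rounding lemma is the discrete Brascamp--Lieb inequality~\cite{CDKSY,BCDZ}, which gives its special case in which every edge enters the sink. The filtration in its proof is of Harder--Narasimhan type~\cite{HN}, and the monotonicity of this filtration is a standard fact of lattice optimization~\cite{Topkis}. Apart from Menger's theorem and basic information inequalities, everything needed for our theorems is proved below.

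\subsection{Contributions and Organization of the Paper}

We define the \emph{multi-cut bound} $\kappa$, which depends only on the network and on $r$. Let $\Clin$ be the capacity of vector-linear codes. Our main result, given by Theorems~\ref{thm:upper} and~\ref{thm:lower}, is
\begin{align}\label{eq:main}
\frac{\kappa}{\big(1+\sqrt{\log_2 s}\,\big)^2}\ \le\ \Clin\ \le\ \Capa\ \le\ \kappa .
\end{align}
The factor does not depend on the number of nodes or edges, the field, or the security level. In particular, \eqref{eq:main} decides exactly when secure computation at a positive rate is possible. It also supplies a lower bound and a code construction for $r>C_{\min}$, a range left open in~\cite{GBY}.

Section~\ref{sec:prelim} states the model. Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:linear} proves the lower bound. Section~\ref{sec:tight} shows that the factor in~\eqref{eq:main} is optimal up to $O(\log\log s)$ for arbitrary codes, and up to $2+o(1)$ for linear codes. Section~\ref{sec:concl} lists what remains open.

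\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $x^+=\max\{x,0\}$.

\subsection{The Network}

We use the model of~\cite{GBY}. A network $\mN=(\mG,S,\rho)$ consists of a finite directed acyclic graph $\mG=(\mV,\mE)$, a set $S=\{\sigma_1,\dots,\sigma_s\}$ of source nodes, and a sink node $\rho\notin S$. Parallel edges are allowed. We write $e=(u,v)$ when $e$ has tail $u$ and head $v$. The sets of edges entering and leaving $v$ are $\In(v)$ and $\Out(v)$. The sources are exactly the nodes without input edges, and every node other than $\rho$ has a path to $\rho$. We identify $\sigma_i$ with its index $i$. The incidence vector of a set $J$ is $\one_J$, and $\one_i$ is the $i$th unit vector.

For $C\subseteq\mE$, let $\mG-C$ be the graph with the edges of $C$ deleted. Let $I_C$ be the set of sources with no path to $\rho$ in $\mG-C$. Let $D_C$ be the set of sources with a path in $\mG$ that ends with an edge of $C$.

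\subsection{Secure Network Codes}

The target function is the sum $f(m_1,\dots,m_s)=m_1+\dots+m_s$ over $\Fq$. A linear function with nonzero coefficients reduces to it by rescaling the messages.

In an $(\ell,n)$ code, $\sigma_i$ holds a uniform message $M_i\in\Fq^\ell$ and a uniform key from a finite set. All messages and keys are independent. We write $X_i$ for the message and key of $\sigma_i$ together. Each edge $e=(u,v)$ carries a vector $Y_e\in\Fq^n$. It is a function of $X_i$ if $u=\sigma_i$, and a function of $Y_{\In(u)}$ otherwise. A set in a subscript denotes the corresponding tuple. The code is \emph{admissible} at security level $r$ if it satisfies two conditions:
\begin{itemize}
\item \emph{computability}: some function of $Y_{\In(\rho)}$ equals $\sum_iM_i$ for all values of the messages and keys;
\item \emph{security}: $I(M_S;Y_W)=0$ for every $W\subseteq\mE$ with $|W|\le r$.
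\end{itemize}
The capacity $\Capa(\mN,f,r)$ is the supremum of $\ell/n$ over admissible codes, where $\ell=0$ is allowed. A code is \emph{linear} if the keys are vectors over $\Fq$ and all encoding functions are $\Fq$-linear. Restricting the supremum to linear codes defines $\Clin(\mN,f,r)$.

\section{Upper Bound on the Secure Computing Capacity}\label{sec:upper}

\subsection{The Multi-Cut Bound}

\begin{defn}\label{def:kappa}
Let $C\subseteq\mE$ and $J\subseteq S$. A node is \emph{$(C,J)$-mixed} if in $\mG-C$ it can be reached both from $J$ and from $S\setminus J$. A \emph{multi-cut} consists of an edge set $C$ and $k\ge1$ pairs $(J_1,B_1),\dots,(J_k,B_k)$ such that:
\begin{enumerate}
\item $J_j\subseteq I_C$ and $B_j\subseteq C$ for each $j$;
\item every path in $\mG$ from a $(C,J_j)$-mixed node to $\rho$ contains an edge of $B_j$;
\item the vectors $\one_{J_1},\dots,\one_{J_k}$ are linearly independent over every field.
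\end{enumerate}
The \emph{multi-cut bound} is
\begin{align}\label{eq:kappa}
\kappa(\mN,r)=\min\ \frac{(|C|-r)^++|B_1|+\dots+|B_k|}{k},
\end{align}
where the minimum is over all multi-cuts.
\end{defn}

Condition 3) holds, for instance, for nonempty disjoint sets, and it forces $k\le s$. The numerator in~\eqref{eq:kappa} accounts for the entropy of the $k$ partial sums $\sum_{i\in J_j}M_i$. Its first term bounds what $Y_C$ reveals about them, and $|B_j|$ bounds what $Y_C$ leaves unknown about the $j$th one.

\begin{thm}\label{thm:upper}
For every network, field and security level, $\Capa(\mN,f,r)\le\kappa(\mN,r)$.
\end{thm}

\begin{IEEEproof}
Fix an admissible $(\ell,n)$ code and a multi-cut. Let $(J,B)$ be one of its pairs, and put $\bar J=S\setminus J$ and $\Sigma_J=\sum_{i\in J}M_i$. We first show that
\begin{align}\label{eq:onepair}
H(\Sigma_J\mid Y_C)\le |B|\,n\log q .
\end{align}

Let $Z$ consist of the $(C,J)$-mixed nodes and all nodes reachable from them in $\mG-B$. The sink is not mixed, since $J\subseteq I_C$. Hence $\rho\notin Z$ by condition 2). Every edge that leaves $Z$ belongs to $B$. Let $C'\subseteq C$ consist of the edges that leave $Z$ and the edges of $C$ whose tail is outside $Z$.

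Fix a topological order of the nodes. Let $S_v$ be the set of sources that reach $v$ in $\mG-C$, where a source reaches itself. We claim that the input of each node $v\notin Z$ is determined by $X_{S_v}$ and the values on those edges of $C'$ whose tails precede $v$. This follows by induction, because an edge $(u,v)$ that is not in $C'$ has $u\notin Z$ and is not in $C$, so that $S_u\subseteq S_v$. Moreover, $S_v\subseteq J$ or $S_v\subseteq\bar J$ for every $v\notin Z$.

List the edges of $C'$ in the order of their tails, and let $Y_1,Y_2,\dots$ be their values. For each $t$,
\begin{align*}
I(X_J;X_{\bar J}\mid Y_{\le t})\le I(X_J,Y_t;X_{\bar J}\mid Y_{<t})
\le I(X_J;X_{\bar J}\mid Y_{<t})+H(Y_t\mid X_J,Y_{<t}),
\end{align*}
and the same holds with $J$ and $\bar J$ exchanged. If the tail of the $t$th edge is outside $Z$, the claim shows that the last term vanishes in one of the two versions. There are at most $|B|$ other edges in $C'$, and for each of them this term is at most $n\log q$. Since $X_J$ and $X_{\bar J}$ are independent,
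\begin{align*}
I(X_J;X_{\bar J}\mid Y_{C'})\le|B|\,n\log q .
\end{align*}

We have $S_\rho\subseteq\bar J$. By the claim and computability, $(X_{\bar J},Y_{C'})$ determines $\sum_iM_i$, and hence $\Sigma_J$. Since $X_J$ also determines $\Sigma_J$,
\begin{align*}
H(\Sigma_J\mid Y_C)\le H(\Sigma_J\mid Y_{C'})\le I(X_J;X_{\bar J}\mid Y_{C'}),
\end{align*}
which proves~\eqref{eq:onepair}.

Now choose $W\subseteq C$ with $|W|=\min\{r,|C|\}$. By security,
\begin{align*}
I(M_S;Y_C)=I(M_S;Y_{C\setminus W}\mid Y_W)\le(|C|-r)^+\,n\log q .
\end{align*}
By condition 3), the sums $\Sigma_{J_1},\dots,\Sigma_{J_k}$ are independent and uniform. Therefore
\begin{align*}
k\ell\log q\le I(M_S;Y_C)+\sum_{j=1}^kH(\Sigma_{J_j}\mid Y_C)
\le\Big((|C|-r)^++\sum_{j=1}^k|B_j|\Big)n\log q ,
\end{align*}
and the theorem follows.
\end{IEEEproof}

\begin{remark}
Suppose that we require only a vanishing error probability and $I(M_S;Y_W)=o(n)$. By Fano's inequality, the estimates above change by $o(n)$. Thus $\kappa$ also bounds the capacity under these weaker requirements.
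\end{remark}

\subsection{Comparison with the Cut-Set Bound}

Let $(W,C)$ be a pair in~\eqref{eq:GBY}, so that $W\subseteq C$, $|W|\le r$ and $D_W\subseteq I_C\ne\emptyset$. A path from a $(C,I_C)$-mixed node to $\rho$ must meet $C$, and it cannot meet $W$. Hence $C$ with the single pair $(I_C,C\setminus W)$ is a multi-cut, and $\kappa\le2(|C|-|W|)$. No inequality of this kind holds in the other direction.

\begin{example}
Take two sources and one intermediate node $v$. There are $2m+1$ edges from $\sigma_1$ to $v$, one edge $e$ from $\sigma_2$ to $v$, $m$ edges from $v$ to $\rho$, and $2m+1$ edges from $\sigma_2$ to $\rho$. Let $r=m+1$.

If $C$ contains one of the two bundles of $2m+1$ edges, then $|C|-|W|\ge m$. Any other $C$ in~\eqref{eq:GBY} has $I_C=\{\sigma_1\}$ and contains $\Out(v)$. No edge of $\Out(v)$ may then lie in $W$, because $\sigma_2$ reaches it. So the upper bound in~\eqref{eq:GBY} equals $m$. However, $C=\Out(v)\cup\{e\}$ has $r$ edges and leaves no $(C,\{\sigma_1\})$-mixed node. Thus $\kappa=0$, and the capacity is zero.
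\end{example}

\section{Linear Secure Network Coding}\label{sec:linear}

\subsection{Lower Bound on the Secure Computing Capacity}

Put $\alpha(s)=(1+\sqrt{\log s})^2$.

\begin{thm}\label{thm:lower}
For every network, field and security level, $\Clin(\mN,f,r)\ge\kappa(\mN,r)/\alpha(s)$.
\end{thm}

The proof occupies the rest of this section. We first record two consequences.

\begin{cor}
Let $r^*$ be the least size of an edge set $C$ for which some nonempty $J\subseteq I_C$ has no $(C,J)$-mixed node. Over every field, $\Capa(\mN,f,r)>0$ if and only if $r<r^*$. In that case linear codes achieve a positive rate.
\end{cor}

\begin{IEEEproof}
A multi-cut has value zero exactly when $|C|\le r$ and all the $B_j$ are empty. Every mixed node has a path to $\rho$, so $B_j$ can be empty exactly when there is no $(C,J_j)$-mixed node. Thus $\kappa=0$ if and only if $r\ge r^*$. Now apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.
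\end{IEEEproof}

\begin{cor}
If $f$ and $f'$ are the sums over any two finite fields, possibly the same, then $\Capa(\mN,f,r)\le\alpha(s)\,\Clin(\mN,f',r)$.
\end{cor}

\begin{IEEEproof}
The bound $\kappa$ in the two theorems does not depend on the field.
\end{IEEEproof}

\subsection{Code Construction}\label{sec:construction}

Attach an imaginary edge $*$ to the sink, so that $\Out(\rho)=\{*\}$. This edge is not in $\mE$, and it carries the output $Y_*\in\Fq^\ell$. For each node $v\notin S$ and each $e\in\Out(v)$, let
\begin{align}\label{eq:code}
Y_e=\sum_{d\in\In(v)}A_{e,d}\,Y_d ,
\end{align}
where the signals are column vectors. The matrices $A_{e,d}$ are chosen independently and uniformly over $\Fq$. They are $n\times n$ for $e\in\mE$ and $\ell\times n$ for $e=*$. Once chosen, they are fixed and public.

Let $V_i=Y_{\Out(\sigma_i)}$ be the vector sent by $\sigma_i$. Then $Y_*=\sum_iG_iV_i$ for certain matrices $G_i$. If every $G_i$ has rank $\ell$, we let $\sigma_i$ choose $V_i$ uniformly subject to $G_iV_i=M_i$. This is a linear encoding whose key is a uniform element of $\ker G_i$. It gives $Y_*=\sum_iM_i$, and it makes $(V_1,\dots,V_s)$ uniform.

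\subsection{Verification of the Computability and Security Conditions}

The possible failures of this code are described by assignments of subspaces to the nodes. Let
\begin{align*}
\Pi=\Big\{c\in\Fq^s:\ \sum_ic_i=0\Big\}.
\end{align*}
Call $W\subseteq\mE$ \emph{linked} if there are $|W|$ edge-disjoint paths that start at sources and end with the respective edges of $W$. The empty set is linked.

A \emph{labeling} is a family $T=(T_v)_{v\in\mV}$ of subspaces of $\Fq^s$ such that $\one_i\in T_{\sigma_i}$ for all $i$, and $T_\rho\ne\Fq^s$. Given $T$ and $W$, define for each edge $e=(u,v)$
\begin{align*}
T_e=\begin{cases}T_u\cap T_v,& e\notin W,\\ T_u\cap T_v\cap\Pi,& e\in W,\end{cases}
\end{align*}
and put
\begin{align*}
\gamma(T,W)=\sum_{e=(u,v)\in\mE}(\dim T_u-\dim T_e)-|W|,\qquad h(T)=s-\dim T_\rho\ge1 .
\end{align*}

\begin{lemma}\label{lem:random}
Suppose that $\gamma(T,W)\ge R\,h(T)$ for every labeling $T$ and every linked set $W$ with $|W|\le r$. Then $\Clin(\mN,f,r)\ge R$.
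\end{lemma}

\begin{IEEEproof}
We may assume $R>0$. Let $0<R'<R$ and $\ell=\lfloor R'n\rfloor$. A \emph{relation} for $W$ consists of row vectors $a_1,\dots,a_s\in\Fq^\ell$, not all zero, and row vectors $z_e\in\Fq^n$, $e\in W$, such that
\begin{align}\label{eq:relation}
\sum_ia_iG_iV_i+\sum_{e\in W}z_eY_e=0\qquad\text{for all }V_1,\dots,V_s .
\end{align}

\emph{Step 1: without relations the code is admissible.} Suppose that no linked set of size at most $r$ has a relation. Taking $W=\emptyset$ shows that each $G_i$ has rank $\ell$, so the code is defined and computes the sum. Let $W$ be linked with $|W|\le r$. Then $M_S$ and $Y_W$ are linear images of a uniform vector, and the row spaces of the two maps intersect trivially. Hence they are independent.

For an arbitrary $W$ with $|W|\le r$, let $W'$ be a smallest edge set that meets every path that starts at a source and ends with an edge of $W$. Then $|W'|\le|W|$, and $Y_W$ is a function of $Y_{W'}$. By Menger's theorem there are $|W'|$ edge-disjoint paths of this kind. Each contains exactly one edge of $W'$, and truncating it there shows that $W'$ is linked. So $Y_W$ is also independent of $M_S$.

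\emph{Step 2: a relation yields a labeling.} Fix $W$ and vectors $a=(a_i)\neq0$ and $z=(z_e)$, and put $z_e=0$ for $e\notin W$. In reverse topological order, define linear maps on $\Fq^s$ by $\Phi_*(c)=\sum_ic_ia_i$ and
\begin{align}\label{eq:Phi}
\Phi_d(c)=\sum_{e\in\Out(v)}\Phi_e(c)A_{e,d}+\Big(\sum_ic_i\Big)z_d,\qquad d=(u,v)\in\mE .
\end{align}
The \emph{type} of $(a,z)$ is the family of subspaces $T_v=\bigcap_{e\in\Out(v)}\ker\Phi_e$. Multiply~\eqref{eq:Phi} by $Y_d$, sum over $d$, and cancel terms by~\eqref{eq:code}. This gives
\begin{align*}
\sum_i\sum_{d\in\Out(\sigma_i)}\Phi_d(c)Y_d=\Phi_*(c)Y_*+\Big(\sum_ic_i\Big)\sum_{e\in W}z_eY_e .
\end{align*}
Take $c=\one_i$, and let $V_j=0$ for $j\ne i$. If $(a,z)$ is a relation, the right side vanishes for every $V_i$, so $\one_i\in T_{\sigma_i}$. Also $T_\rho\neq\Fq^s$, because $a\ne0$. Thus the type of a relation is a labeling.

\emph{Step 3: counting.} Fix a labeling $T$ and a linked set $W$ with $|W|\le r$. At most $q^{\ell h(T)}$ choices of $a$ have $\ker\Phi_*=T_\rho$. Fix one of them and choose $z$ uniformly at random. Process the nodes in reverse topological order. At node $u$, reveal $z_d$ and the matrices $A_{e,d}$ for all $d\in\Out(u)$.

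Suppose that the type agrees with $T$ at all nodes processed before $u$. For $d=(u,v)$, equation~\eqref{eq:Phi} expresses $\Phi_d$ as a known linear map followed by a fresh uniform matrix. The known map has kernel $T_v$ if $d\notin W$, and $T_v\cap\Pi$ if $d\in W$. So $\Phi_d$ is uniform among the linear maps $\Fq^s\to\Fq^n$ that vanish on this kernel. It vanishes on $T_u$ with probability $q^{-n(\dim T_u-\dim T_d)}$, independently for the different $d\in\Out(u)$.

Multiply these probabilities, and then multiply by the numbers of choices of $a$ and $z$. The expected number of pairs $(a,z)$ of type $T$ is at most
\begin{align*}
q^{\ell h(T)}\,q^{n|W|}\,q^{-n(\gamma(T,W)+|W|)}\le q^{-n(R-R')} .
\end{align*}
The number of pairs $(T,W)$ does not depend on $n$. Hence the code is admissible with probability tending to one as $n\to\infty$. Letting $R'\to R$ completes the proof.
\end{IEEEproof}

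\subsection{Rounding Subspaces to Cuts}

It remains to turn a labeling with small $\gamma/h$ into a multi-cut of small value. The following lemma is the main step.

\begin{lemma}\label{lem:round}
Let $U$ be a finite vector space over $\Fq$, let $P\subseteq U$ with $|P|\ge2$, and let $\mu\ge 0$. Let $L_v$, $v\in\mV$, be subspaces of $U$ with $L_\rho=0$. Suppose that every subspace $F\subseteq U$ satisfies
\begin{align}\label{eq:Delta}
\Delta(F):=\sum_{(u,v)\in\mE}\big[\dim(L_u\cap F)-\dim(L_u\cap L_v\cap F)\big]\le\mu\dim F .
\end{align}
Then there are $x\in P$ and $B\subseteq\mE$ with $|B|\le\mu\log|P|$ such that:
\begin{enumerate}
\item if $x-x'\in L_v$ for some $x'\in P\setminus\{x\}$, then every path from $v$ to $\rho$ meets $B$;
\item $L_u\not\subseteq L_v$ for every $(u,v)\in B$.
\end{enumerate}
\end{lemma}

We will construct a monotone function $\psi_x$ of subspaces for each point $x$, and take $B$ to be the boundary of one of its level sets. The size of $P\cap(x+L)$ cannot be used directly, since it may collapse for all $x$ when $L$ loses a single dimension. We therefore first replace $L$ by a closure that varies slowly on average.

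Let $p$ be a probability distribution on $P$, regarded as a measure on $U$, and let $\xi$ have distribution $p$. For a subspace $K$, the entropy of the random coset $\xi+K$ is
\begin{align*}
\eta(K)=-\sum_{x\in P}p(x)\log p(x+K).
\end{align*}
It is nonincreasing in $K$. The cosets $\xi+K$ and $\xi+K'$ together determine $\xi+(K\cap K')$, and each of them determines $\xi+(K+K')$. Hence
\begin{align}\label{eq:submod}
\eta(K+K')+\eta(K\cap K')\le\eta(K)+\eta(K').
\end{align}
For $t>0$, define
\begin{align*}
g_t(K)=\dim K+t\,\eta(K),\qquad \varphi_t(L)=\min_{K\supseteq L}g_t(K).
\end{align*}
Put $t_0=1/\log|P|$. If $t<t_0$, then $g_t(0)<1$, so $K=0$ is the only minimizer for $\varphi_t(0)$.

\begin{lemma}\label{lem:closure}
The following hold for every $p$.
\begin{enumerate}
\item Among the minimizers for $\varphi_t(L)$ there is a largest one, denoted by $L^t$. For all but finitely many $t$ it is the only minimizer.
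\item If $L_1\subseteq L_2$ and $t\le t'$, then $L_1^t\subseteq L_2^{t'}$.
\item If $L_1\subseteq L_2$ and $t_1>0$, then $\int_0^{t_1}\big[\eta(L_1^t)-\eta(L_2^t)\big]\,dt\le\dim L_2-\dim L_1$.
\item The subspaces $Q_t:=\{0\}^t$ satisfy $\int_0^\infty t^{-2}\dim Q_t\,dt\le\log|P|$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $L_1\subseteq L_2$ and $t\le t'$. Let $K$ be a minimizer for $\varphi_t(L_1)$ and $K'$ a minimizer for $\varphi_{t'}(L_2)$. Using~\eqref{eq:submod}, then $\eta(K)\le\eta(K\cap K')$, and then $K\cap K'\supseteq L_1$, we get
\begin{align*}
g_{t'}(K+K')-g_{t'}(K')\le g_{t'}(K)-g_{t'}(K\cap K')\le g_t(K)-g_t(K\cap K')\le0 .
\end{align*}
So $K+K'$ is a minimizer for $\varphi_{t'}(L_2)$. This proves the existence of a largest minimizer, and it proves 2). If $K\subsetneq K'$ are both minimizers at $t$, then $t\,(\eta(K)-\eta(K'))=\dim K'-\dim K>0$. The pair $(K,K')$ thus determines $t$, which completes 1).

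The function $t\mapsto\varphi_t(L)$ is continuous and piecewise linear. It tends to $\dim L$ as $t\to0$, and its derivative is $\eta(L^t)$ except at finitely many points. The integral in 3) therefore equals
\begin{align*}
\dim L_2-\dim L_1+\varphi_{t_1}(L_1)-\varphi_{t_1}(L_2),
\end{align*}
and $\varphi_{t_1}(L_1)\le\varphi_{t_1}(L_2)$. For 4), the continuous function $\varphi_t(0)/t$ is nonnegative and equals $H(\xi)\le\log|P|$ for $t<t_0$. Its derivative is $-t^{-2}\dim Q_t$ except at finitely many points.
\end{IEEEproof}

Next we choose $p$ so that, on average along the filtration $(Q_t)$, all points lie in equally heavy cosets.

\begin{lemma}\label{lem:balance}
For every $t_1\ge t_0$ there is a distribution $p$, positive on $P$, for which $\int_0^{t_1}\log p(x+Q_t)\,dt$ has the same value for all $x\in P$. Here $Q_t$ is defined by $p$.
\end{lemma}

\begin{IEEEproof}
Write $\eta_p$ to show the dependence on $p$, and consider
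\begin{align*}
\Theta(p)=\int_0^{t_1}\min_K\Big[\frac{\dim K}{t}+\eta_p(K)\Big]dt .
\end{align*}
The integrand lies in $[0,\log|P|]$ and is continuous and concave in $p$. For $t<t_0$ it equals the entropy $H(p)$. Let $p$ maximize $\Theta$.

Suppose that $p(x)=0$. Let $p'$ be $(1-\epsilon)p$ plus a mass $\epsilon$ at $x$. Then $H(p')\ge(1-\epsilon)H(p)+\epsilon\log(1/\epsilon)$. Using this for $t<t_0$ and concavity for the other $t$, we obtain
\begin{align*}
\Theta(p')\ge(1-\epsilon)\Theta(p)+t_0\,\epsilon\log(1/\epsilon).
\end{align*}
This exceeds $\Theta(p)$ for small $\epsilon$, a contradiction. So $p$ is positive.

Now move mass from $x'$ to $x$. For all but finitely many $t$ the minimizer $Q_t$ is unique, so the integrand is differentiable at $p$ in this direction. Its derivative is $\log p(x'+Q_t)-\log p(x+Q_t)$. The finitely many functions $p\mapsto\eta_p(K)$ are smooth near $p$, so the difference quotients are bounded uniformly in $t$. We may therefore differentiate under the integral. The derivative of $\Theta$ vanishes at an interior maximum, and this is the assertion.
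\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:round}]
Fix $t_1\ge t_0$ and take $p$ from Lemma~\ref{lem:balance}. For $x\in P$ and a subspace $L$, let
\begin{align*}
\delta_x(L)=\int_0^{t_1}\log\frac{p(x+L^t)}{p(x+Q_t)}\,dt .
\end{align*}
Then $\delta_x(0)=0$, and $\delta_x$ is nondecreasing in $L$ by part 2) of Lemma~\ref{lem:closure}. Part 3) says that
\begin{align}\label{eq:lip}
\sum_xp(x)\big[\delta_x(L_2)-\delta_x(L_1)\big]\le\dim L_2-\dim L_1\qquad\text{for }L_1\subseteq L_2 .
\end{align}
Let $F_t=Q_t$ for $t<t_1$ and $F_t=U$ for $t\ge t_1$, and define
\begin{align*}
\psi_x(L)=\int_0^\infty\delta_x(L\cap F_t)\,\frac{dt}{t^2}.
\end{align*}
This is finite, because $F_t=0$ for $t<t_0$. It is nondecreasing in $L$, and $\psi_x(0)=0$.

We claim that
\begin{align}\label{eq:detect}
\psi_x(L)\ge1\qquad\text{if }x-x'\in L\text{ for some }x'\in P\setminus\{x\}.
\end{align}
Let $\tau=\inf\{t:x-x'\in F_t\}$, so that $t_0\le\tau\le t_1$. The cosets $x+Q_t$ and $x'+Q_t$ are distinct for $t<\tau$ and equal for $\tau<t<t_1$. Lemma~\ref{lem:balance} therefore gives
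\begin{align}\label{eq:zero}
\int_0^\tau\log\frac{p(x'+Q_t)}{p(x+Q_t)}\,dt=0 .
\end{align}
Let $K$ be any subspace containing $x-x'$. For $t<\tau$, the coset $x+K^t$ contains both of these distinct cosets. Hence
\begin{align*}
p(x+K^t)\ge p(x+Q_t)+p(x'+Q_t)\ge2\sqrt{p(x+Q_t)\,p(x'+Q_t)} .
\end{align*}
The integrand of $\delta_x(K)$ is nonnegative for all $t$, so~\eqref{eq:zero} yields $\delta_x(K)\ge\tau$. This applies to $K=L\cap F_t$ for every $t>\tau$. Thus $\psi_x(L)\ge\tau\int_\tau^\infty t^{-2}dt=1$, which is~\eqref{eq:detect}.

By~\eqref{eq:lip}, \eqref{eq:Delta} and part 4) of Lemma~\ref{lem:closure},
\begin{align*}
\sum_xp(x)\sum_{(u,v)\in\mE}\big[\psi_x(L_u)-\psi_x(L_u\cap L_v)\big]
&\le\int_0^\infty\Delta(F_t)\,\frac{dt}{t^2}\\
&\le\mu\int_0^\infty\dim F_t\,\frac{dt}{t^2}\ \le\ \mu\Big(\log|P|+\frac{\dim U}{t_1}\Big).
\end{align*}
Choose $x$ for which the inner sum is at most the right side. For $\theta$ uniform in $(0,1)$, let $B$ be the set of edges $(u,v)$ with $\psi_x(L_u)>\theta\ge\psi_x(L_v)$. Property 1) follows from~\eqref{eq:detect} and $\psi_x(L_\rho)=0$. Property 2) follows from monotonicity. An edge $(u,v)$ lies in $B$ with probability at most $\psi_x(L_u)-\psi_x(L_u\cap L_v)$. So some $\theta$ gives $|B|\le\mu(\log|P|+\dim U/t_1)$. Since $|B|$ is an integer, a sufficiently large $t_1$ gives $|B|\le\mu\log|P|$.
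\end{IEEEproof}

\subsection{From Labelings to Multi-Cuts}

Together with Lemma~\ref{lem:random}, the next lemma proves Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:multicut}
For every labeling $T$ and every linked set $W$ with $|W|\le r$,
\begin{align*}
\kappa(\mN,r)\le\alpha(s)\,\frac{\gamma(T,W)}{h(T)} .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Write $\gamma=\gamma(T,W)$, $h=h(T)$ and $L_v=T_v\cap\Pi$.

\emph{Step 1: the set $C$.} For $e=(u,v)$ we have $T_e\subseteq T_u$ and $T_e\cap\Pi=L_u\cap L_v$. Hence
\begin{align*}
\dim T_u-\dim T_e=\dim L_u-\dim(L_u\cap L_v)+\chi_e ,
\end{align*}
where $\chi_e=1$ if $T_u\not\subseteq\Pi$ and $T_e\subseteq\Pi$, and $\chi_e=0$ otherwise. Each of the $|W|$ paths that link $W$ starts at a node whose label is not contained in $\Pi$, and ends with an edge whose label is. The first edge $e$ on the path with $T_e\subseteq\Pi$ has $\chi_e=1$. So $\sum_e\chi_e\ge|W|$, and
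\begin{align}\label{eq:total}
0\le\sum_{(u,v)\in\mE}\big[\dim L_u-\dim(L_u\cap L_v)\big]\le\gamma .
\end{align}
Let $C$ be the set of edges $e=(u,v)$ with $T_e\ne T_u$. Then $|C|\le\gamma+|W|$, so $(|C|-r)^+\le\gamma$. Every edge $(u,v)$ outside $C$ has $T_u\subseteq T_v$. Therefore
\begin{align}\label{eq:reach}
\one_i\in T_v\quad\text{whenever $\sigma_i$ reaches $v$ in $\mG-C$.}
\end{align}
In particular, if $T_\rho\subseteq\Pi$ then $I_C=S$. When $s=1$ we have $T_\rho=0$ and $h=1$, and $C$ with the pair $(S,\emptyset)$ proves the lemma. From now on let $s\ge2$, and put
\begin{align*}
\beta=\sqrt{\log s},\qquad\mu=\Big(1+\frac1\beta\Big)\frac\gamma h .
\end{align*}

\emph{Step 2: quotients.} Let $Q$ be a subspace of $\Pi$. In $\Fq^s/Q$, consider the point set $P_Q=\{\one_i+Q:i\in S\}$ and the subspaces $(L_v+Q)/Q$. Let $\Delta_Q(F)$ be the sum in~\eqref{eq:Delta} for these subspaces, and let $\Delta_Q$ be its value on the whole space. If $Q'$ is the preimage of a subspace $F\subseteq\Pi/Q$, then
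\begin{align}\label{eq:quot}
0\le\Delta_{Q'}\le\Delta_Q-\Delta_Q(F)\le\Delta_Q .
\end{align}
To see this, take an edge. Let $K_2$ be the subspace at its tail, and let $K_1$ be the intersection of the subspaces at its two ends. Its contribution to $\Delta_{Q'}$ is at most
\begin{align*}
\dim(K_2+F)-\dim(K_1+F)=\big[\dim K_2-\dim K_1\big]-\big[\dim(K_2\cap F)-\dim(K_1\cap F)\big].
\end{align*}

\emph{Step 3: the pairs.} Start with $Q=L_\rho$, for which $\Delta_Q\le\gamma$ by~\eqref{eq:total} and~\eqref{eq:quot}. As long as $Q\ne\Pi$, make one of the following moves.
\begin{itemize}
\item[(a)] If some $F\subseteq\Pi/Q$ has $\Delta_Q(F)>\mu\dim F$, replace $Q$ by the preimage of $F$.
\item[(b)] Otherwise~\eqref{eq:Delta} holds for all $F\subseteq\Fq^s/Q$, because every $(L_v+Q)/Q$ lies in $\Pi/Q$. Also $|P_Q|\ge2$, because the vectors $\one_i-\one_{i'}$ span $\Pi$. Apply Lemma~\ref{lem:round} to obtain $x$ and $B$, and record the pair $(J,B)$ with $J=\{i:\one_i+Q=x\}$. Then choose $i\in J$ and $i'\notin J$, and add $\one_i-\one_{i'}$ to $Q$.
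\end{itemize}
At the end, if $T_\rho\subseteq\Pi$, record the further pair $(S,\emptyset)$.

Let $b$ be the total increase of $\dim Q$ in the moves (a). If $\gamma=0$, then~\eqref{eq:quot} shows that no such move occurs. Otherwise it gives $\mu b\le\gamma$. In both cases $b\le h\beta/(1+\beta)$. Each move (b) raises $\dim Q$ by one. The difference $\dim\Pi-\dim L_\rho$ is $h-1$ if $T_\rho\subseteq\Pi$, and $h$ otherwise. So the number of recorded pairs is
\begin{align}\label{eq:k}
k=h-b\ge\frac{h}{1+\beta}>0 .
\end{align}

\emph{Step 4: the pairs form a multi-cut.} Let $(J,B)$ be recorded in a move (b). An edge $(u,v)\in B$ has $L_u\not\subseteq L_v$, so it lies in $C$. If $v$ is $(C,J)$-mixed, then~\eqref{eq:reach} gives $\one_i-\one_{i'}\in L_v$ for some $i\in J$ and $i'\notin J$. By Lemma~\ref{lem:round}, $B$ meets every path from $v$ to $\rho$.

By~\eqref{eq:reach} and $L_\rho\subseteq Q$, all sources outside $I_C$ give the same point of $P_Q$. So either $J\subseteq I_C$, or $J$ contains all these sources. In the second case we replace $J$ by $S\setminus J$, which has the same mixed nodes. Conditions 1) and 2) of Definition~\ref{def:kappa} now hold. They also hold for the pair $(S,\emptyset)$ if it was recorded, since then $I_C=S$.

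The set recorded in a move (b) contains exactly one of the indices $i,i'$ chosen in that move. Every later set contains both or neither. Consider a linear dependence among the incidence vectors over any field. Subtracting coordinates $i$ and $i'$, move by move, shows that the coefficients of these sets vanish. The coefficient of $\one_S$, if present, then vanishes as well. This is condition 3).

Finally, each $B$ has at most $\mu\log s=\mu\beta^2$ edges. By~\eqref{eq:k},
\begin{align*}
\kappa(\mN,r)\le\frac{\gamma}{k}+\mu\beta^2\le\big[(1+\beta)+\beta(1+\beta)\big]\frac\gamma h=\alpha(s)\,\frac\gamma h ,
\end{align*}
as required.
\end{IEEEproof}

\section{Tightness of the Logarithmic Factor}\label{sec:tight}

The converse in this section uses a conditionally independent copy of the source variables, a device known from non-Shannon inequalities~\cite{ZY}. The networks use random sets of geometrically varying density to isolate one element, as in~\cite{VV,BGI}.

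\begin{thm}\label{thm:tight}
Let $s=2^d$ with $d\ge1$.
\begin{enumerate}
\item There are a network with $s$ sources and a security level $r$ such that, over every finite field,
\begin{align*}
\kappa(\mN,r)\ge\frac{3\log s}{16\,(2+\log\log s)}\;\Capa(\mN,f,r)>0 .
\end{align*}
\item There are a network with $s$ sources and a security level $r$ such that, over every finite field of characteristic two,
\begin{align*}
\kappa(\mN,r)\ge\frac{\log s}{2}\;\Clin(\mN,f,r)>0 .
\end{align*}
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Index the sources by $x\in\mathbb{F}_2^d$. In each part we choose a list $A_1,\dots,A_m$ of subsets of $\{1,\dots,d\}$ and graphs $\Gamma_1,\dots,\Gamma_m$ on $\mathbb{F}_2^d$.
\begin{itemize}
\item For part 1), let $b=\lceil\log d\rceil+1$. Draw $\theta$ uniformly from $\{2^{-1},\dots,2^{-b}\}$, and include each coordinate in a set independently with probability $\theta$. This distribution on sets has rational probabilities. Let $A_1,\dots,A_m$ be a list with exactly these frequencies. The edges of $\Gamma_j$ are the pairs $\{x,x+\one_{A_j}\}$ in which $x$ is zero on $A_j$. If $A_j=\emptyset$, then $\Gamma_j$ has no edges.
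\item For part 2), list every nonempty set once. The edges of $\Gamma_j$ are all pairs $\{x,x+\one_{A_j}\}$.
\end{itemize}
Say that $\Gamma_j$ \emph{crosses} $J\subseteq\mathbb{F}_2^d$ if one of its edges has exactly one end in $J$. Let $\lambda$ be the least number of indices $j$ for which $\Gamma_j$ crosses $J$, over all nonempty proper subsets $J$.

\emph{Step 1: $\lambda$ is large.} In part 1), let $R\ne\emptyset$ be the set of coordinates on which membership in $J$ depends. Suppose that $A_j\cap R=\{t\}$. There is an $x$ with $x_t=0$ such that $J$ separates $x$ from $x+\one_t$. Setting the other coordinates in $A_j$ to zero preserves this. Then $J$ also separates $x$ from $x+\one_{A_j}$, so $\Gamma_j$ crosses $J$. One of the $b$ values of $\theta$ has $1/4<|R|\theta\le1/2$. For this value, the random set meets $R$ exactly once with probability at least $|R|\theta(1-|R|\theta)\ge3/16$. Hence $\lambda\ge3m/(16b)$.

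In part 2), the translations that preserve $J$ form a proper subgroup of $\mathbb{F}_2^d$. Hence $\lambda\ge2^{d-1}\ge m/2$.

\emph{Step 2: the network.} For each $j$ and each edge $\{x,x'\}$ of $\Gamma_j$, create a node $u_{j,\{x,x'\}}$. Let $r$ be the number of these nodes, and let a \emph{bundle} be $r+sm$ parallel edges. The node $u_{j,\{x,x'\}}$ receives one bundle from $\sigma_x$ and one from $\sigma_{x'}$, and it sends one edge to a node $w_j$. Each $w_j$ sends one edge to $\rho$. We omit $w_j$ if $\Gamma_j$ has no edges. Finally, the source $\sigma_0$, indexed by the zero vector, sends a bundle to $\rho$. Every source has a path to $\rho$, since $\lambda>0$.

\emph{Step 3: $\kappa\ge\lambda$.} Consider a multi-cut. If $C$ contains a whole bundle, its value is at least $sm/k\ge m\ge\lambda$. Otherwise $\sigma_0\notin I_C$, so in each pair $(J,B)$ the set $J$ is nonempty and proper. If an edge $\{x,x'\}$ of $\Gamma_j$ has exactly one end in $J$, then $u_{j,\{x,x'\}}$ is $(C,J)$-mixed. The paths from such nodes to $\rho$ are edge-disjoint for different $j$. Thus $|B|\ge\lambda$ for every pair, and the value is again at least $\lambda$. In particular, both capacities are positive by Theorem~\ref{thm:lower}.

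\emph{Step 4: the rate is at most $m/d$.} Take an admissible $(\ell,n)$ code, which in part 2) is linear over a field of characteristic two. Let $W$ be the set of the $r$ edges leaving the nodes $u_{j,\{x,x'\}}$. Given $Y_W$, let $X'_S$ be an independent sample from the conditional distribution of $X_S$. Both $X_S$ and $X'_S$ produce the value $Y_W$ on $W$. By security, $M_S$ is independent of $Y_W$, and hence of $X'_S$.

For $t=1,\dots,d$, let \emph{run $t$} be the execution of the code in which $\sigma_x$ uses $X_x$ if $x_t=1$ and $X'_x$ if $x_t=0$. Decoding is correct on all inputs. So the output of run $t$ and $X'_S$ together determine
\begin{align*}
\Sigma_t=\sum_{x:\,x_t=1}M_x .
\end{align*}

We examine what the sink receives in run $t$. The bundle from $\sigma_0$ carries a function of $X'_S$. If $t\notin A_j$, then each node $u_{j,\{x,x'\}}$ receives both inputs from the same copy, and it sends its value in $Y_W$. In this case $w_j$ sends a function of $X'_S$.

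We claim that $w_j$ sends the same value $Z_j$ in all runs $t\in A_j$. In part 1), this holds because in each such run the end of an edge of $\Gamma_j$ that is zero on $A_j$ uses $X'$, and the other end uses $X$. In part 2), the node $u_{j,\{x,x'\}}$ applies linear maps $g$ and $g'$ to the variables of its two sources and adds the results. We have $g(X_x)+g'(X_{x'})=g(X'_x)+g'(X'_{x'})$. In characteristic two this gives
\begin{align*}
g(X_x)+g'(X'_{x'})=g(X'_x)+g'(X_{x'}),
\end{align*}
so it does not matter which end uses which copy. This proves the claim.

Thus $X'_S$ and the at most $m$ values $Z_j\in\Fq^n$ determine $\Sigma_1,\dots,\Sigma_d$. These sums are independent and uniform, because the message of the source $\one_t$ occurs only in $\Sigma_t$. They are jointly independent of $X'_S$. Hence $d\ell\le mn$.

Steps 3 and 4 show that $\kappa$ is at least $d\lambda/m$ times the relevant capacity. Both parts now follow from Step 1 and $b\le2+\log d$.
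\end{IEEEproof}

\begin{remark}
These networks have $C_{\min}\le r$, so the lower bound in~\eqref{eq:GBY} is vacuous for them. Repeating the list $A_1,\dots,A_m$ makes $\lambda$ arbitrarily large with $s$ fixed. By Theorem~\ref{thm:lower}, the capacity then becomes arbitrarily large as well.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have proved an approximate max-flow min-cut theorem for computing a sum with source security. On every network and at every security level, the multi-cut bound limits all codes, and random linear codes come within a factor $(1+o(1))\log s$ of it. For this bound the factor cannot be reduced below order $\log s/\log\log s$.

These results do not give the exact capacity, and we have not given an efficient algorithm for evaluating $\kappa$. It remains open whether the largest ratio $\kappa/\Capa$ has order $\log s$ or is slightly smaller. It would also be interesting to know how much of the logarithmic factor nonlinear codes can gain over linear ones.

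\end{document}
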